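\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\HH}{\mathrm H}

\title{MSR Codes With Length-Independent Subpacketization\\
for All Parameters Over Fields of Linear Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The symmetric-algebra codes of Duursma and Wang are candidate $(n,k,d)$
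minimum storage regenerating (MSR) codes with $d=tr$, $k=(t-1)r+1$, and
subpacketization $\alpha=\binom{(t-1)r}{t-1}$ for every length $n$. Their
existence depends on a repair determinant that was conjectured to be
nonzero. Wang et~al.\ recently proved this for $t=3,4$, and for $t=5,6$
when $r=2$, with a field bound that grows like $n^{d-1}$ for fixed $k,d$.
We prove the conjecture for all $t$ and $r$, in every characteristic, and
for every prescribed MDS family of second-factor vectors. We then give
explicit node coordinates on an elliptic curve over every field of order
$q\geq c_tn$. Here $c_t=3$ for even $t\geq4$, $c_t\leq6$ for $t\leq30$,
and $c_t=O(\log t)$ in general; the framework itself requires $q>n/2$.
Shortening covers all $2\leq k<d<n$. Finally, we show that this
subpacketization is not optimal among length-independent codes. For
$d=k+1$, a Clifford-algebra code has $\alpha=2^{\lfloor k/2\rfloor}$,
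about the square root of the previous value, at every length and over a
field of order $O(n^3)$.
\end{abstract}

\section{Introduction}\label{sec:intro}
An $(n,k)$ maximum-distance-separable (MDS) array code spreads a file of
$k\alpha$ field symbols over $n$ storage nodes, $\alpha$ symbols to a
node, in such a way that any $k$ nodes determine the file. Suppose that a
lost node is rebuilt from $d$ helpers, each of which sends $\beta$
symbols. Dimakis et~al.~\cite{dimakis} showed that $\beta\geq\alpha/r$,
where $r=d-k+1$. In this paper, an \emph{$(n,k,d)$ MSR code} is a linear
MDS array code in which every node can be recovered exactly from every set
of $d$ other nodes with $\beta=\alpha/r$. We assume $r\geq2$, since
Reed--Solomon codes settle $r=1$. The two costs of interest are the
subpacketization $\alpha$ and the field order $q$.

\subsection{Subpacketization regimes and the repair determinant}
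In one group of constructions, $\alpha$ is exponential in the length.
Ye and Barg~\cite{yb} obtain $r^{\lceil n/r\rceil}$ with optimal access
for $d=n-1$. Without the access requirement, the value
$r^{\lceil n/(r+1)\rceil}$ is reached in~\cite{wlhy} for $r=2$ and
in~\cite{lwhy} for all $r$. The codes of~\cite{lts} accept a larger
$\alpha$ in exchange for a smaller field. Alrabiah and
Guruswami~\cite{ag} proved that $\alpha\geq\exp((k-1)/(4r))$ is necessary,
a bound that does not involve $n$.

In a second group, $\alpha$ depends on $k$ and $d$ only. Product-matrix
codes~\cite{pm} have $\alpha=r$ but require $d\geq2k-2$. Cascade
codes~\cite{cascade} and their multilinear version~\cite{moulin} exist for
all parameters over fields of linear size, with $\alpha=r^k$. Duursma and
Wang~\cite{dw} proposed a generalization of the product-matrix code, the
Atrahasis code, with
\begin{equation}\label{eq:params}
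d=tr,\qquad k=(t-1)r+1,\qquad
\alpha=\binom{(t-1)r}{t-1},\qquad \beta=\binom{(t-1)r-1}{t-2}.
\end{equation}
Node $h$ is specified by a first factor $x_h$ and a second factor $y_h$.
Repair succeeds when a determinant of order $t\alpha$ in the helpers'
vectors is nonzero. Duursma and Wang checked by computer that this
determinant is a nonzero polynomial when $\alpha\leq10011$, and they
conjectured that it always is~\cite[Open Problem~5]{dw}.

The closest earlier work is that of Wang, Ma, Li, Zhang, Li, and
Luo~\cite{wml}. They prove nonvanishing in every characteristic for
$t=3,4$ and all $r$, and for $t=5,6$ with $r=2$. Except when $t=4$ and
$r\geq3$, their proofs allow the second factors to be any prescribed MDS
family. Their field bound is a sum over helper sets. It has order
$n^{d-1}$ for fixed $k,d$, and order $n^2$ or $n^4$ at $n=d+1$ for $t=3$ or
$t=4$. They leave three questions open: general $t$, prescribed second
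factors from $(t,r)=(4,3)$ onward, and formulas for the node coordinates
over small fields. Table~\ref{tab:guarantees} compares these results with
ours.

\begin{table}[t]
\centering\small
\caption{MSR constructions with $r=d-k+1\geq2$ and
$s=\lceil(k-1)/r\rceil$. Field orders are sufficient orders for fixed
$k,d$ and growing $n$.}\label{tab:guarantees}
\begin{tabular}{llll}
\toprule
Construction & Range & $\alpha$ & Field order\\
\midrule
Li et al.~\cite{lwhy} & all & $r^{\lceil n/(r+1)\rceil}$ & $O(n)$\\
Li--Tang--Song~\cite{lts} & all & $r^{\lceil n/2\rceil}$ & $O(n)$\\
Product-matrix~\cite{pm} & $s=1$ & $r$ & $O(n)$\\
Cascade, moulin~\cite{cascade,moulin} & all & $r^k$ & $O(n)$\\
Duursma--Wang~\cite{dw} & $\alpha\leq10011$ & $\binom{sr}{s}$ & $O(n^{d-1})$\\
Wang et al.~\cite{wml} & $s\leq3$, or $r=2$ and $s\leq5$ & $\binom{sr}{s}$ & $O(n^{(s+1)r-1})$\\
\midrule
Corollary~\ref{cor:all} & all & $\binom{sr}{s}$ & $c_{s+1}(n+r)$\\
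Theorem~\ref{thm:clifford} & $r=2$, $k\geq4$ & $2^{\lfloor k/2\rfloor}$ & $O(n^3)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Main results and outline of the proofs}
Let $\ell$ be the least prime that does not divide $t-1$. Put $c_t=\ell+1$
for $t\geq3$, and $c_2=4$. Thus $c_t=3$ for even $t\geq4$ and $c_t\leq6$
for $t\leq30$. Chebyshev's bound gives $c_t=O(\log t)$.

\begin{theorem}[All $t$ and $r$ over fields of linear size]\label{thm:main}
Let $t\geq2$, $r\geq2$, and $n\geq tr+1$. For every prime power
\[
q\geq c_t\,n
\]
there is an $(n,k,d)$ MSR code over $\F_q$ with parameters
\eqref{eq:params}. Its node coordinates are given by \eqref{eq:nodes}.
They can be found deterministically in time $q^{O(1)}$, and no helper set
has to be tested.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:selection} supplies coordinates that satisfy the
three conditions of Proposition~\ref{prop:code}.
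\end{proof}

This field bound is smaller than that of~\cite[Thm.~1]{wml} in every case
of that theorem. It is optimal up to a factor $2c_t$ for codes of the
Duursma--Wang form; see Section~\ref{sec:comparison}.

We use shortening in its standard form~\cite[Thm.~6]{pm}: an
$(n+1,k+1,d+1)$ MSR code yields an $(n,k,d)$ MSR code with the same
$\alpha$ over the same field. One keeps the codewords that vanish on one
node and deletes that node.

\begin{corollary}[All repair degrees]\label{cor:all}
Let $2\leq k<d<n$, $r=d-k+1$, and $s=\lceil(k-1)/r\rceil$. Over every field
of order $q\geq c_{s+1}(n+r)$ there is an $(n,k,d)$ MSR code with
$\alpha=\binom{sr}{s}\leq(\mathrm er)^s$.
\end{corollary}
\begin{proof}
Put $\delta=sr-k+1$, so that $0\leq\delta<r$. Apply
Theorem~\ref{thm:main} with $t=s+1$ and length $n+\delta$, and shorten
$\delta$ times.
\end{proof}

Theorem~\ref{thm:main} chooses both factors of each node. The second
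factors can also be prescribed. Theorem~\ref{thm:fixed} shows that, for all
$t,r$, over any field, and for any MDS family of second factors, the repair
determinant is a nonzero polynomial in the first factors alone. Together
these results prove the Duursma--Wang conjecture and answer the three
questions of~\cite{wml}.

One may then ask whether $\binom{sr}{s}$ is the least subpacketization
that works for every length. It is not.

\begin{theorem}[Smaller subpacketization for $d=k+1$]\label{thm:clifford}
Let $k\geq4$ and $n\geq k+2$. Let $q_0\geq n+2$ be a prime power and let
$e\geq3$. Over $\F_{q_0^e}$ there is an explicit $(n,k,k+1)$ MSR code with
$\alpha=2^{\lfloor k/2\rfloor}$.
\end{theorem}

For $k=5,7,9,11$ this gives $\alpha=4,8,16,32$, where the codes
of~\cite{dw,wml} have $\alpha=6,20,70,252$.

The three proofs are independent of one another. For prescribed second
factors we split the helpers into $t$ groups that approach the coordinate
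directions, as in~\cite{wml}. Instead of computing a first-order map on the
kernel of the limit, we use a deformation of order $t-1$ whose leading
terms are governed by parking functions. For Theorem~\ref{thm:main} we
place the nodes on an elliptic curve and obtain a criterion for repair that
involves only the \emph{sum} of the helper points. Choosing all nodes in
one subgroup then handles all helper sets at once. For
Theorem~\ref{thm:clifford} we impose one Clifford-algebra parity check on
an interleaved Reed--Solomon code.

Section~\ref{sec:model} recalls the code. Sections~\ref{sec:fixed}
and~\ref{sec:elliptic} treat the determinant for fixed MDS nodes and for
elliptic nodes, and Section~\ref{sec:fields} selects the nodes over $\F_q$.
Section~\ref{sec:clifford} proves Theorem~\ref{thm:clifford}.
Sections~\ref{sec:comparison} and~\ref{sec:conclusion} give comparisons and
the remaining questions.

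\section{The Code and Its Repair Map}\label{sec:model}
The material in this section is due to Duursma and Wang~\cite{dw}. We use
the interpolation form of~\cite[Sec.~II]{wml} and include the short proofs.

\subsection{Files, nodes, and helper messages}
Fix $t,r\geq2$ and a field $F$. Put
\[
s=t-1,\qquad m=s(r-1)+1,\qquad X=F^t,\qquad Y=F^m,
\]
so that $m+s-1=sr=k-1$. Let $\cS_j$ be the space of symmetric $j$-linear
forms on $Y$. Its dimension is $\binom{m+j-1}{j}$ in every characteristic.
In particular, $\dim\cS_s=\alpha$ and $\dim\cS_{s-1}=\beta=\alpha/r$. Let
$\cQ_j=X^*\otimes\cS_j$, and write its elements as $Q(x;u_1,\ldots,u_j)$.

A file is an element $B\in\cQ_t$, a space of dimension
$t\binom kt=k\alpha$. Node $h$ is assigned $x_h\in X$ and $y_h\in Y$, and
it stores $B(x_h;y_h,\cdot)\in\cS_s$. To help node $f$, it substitutes
$y_f$ and sends $B(x_h;y_h,y_f,\cdot)\in\cS_{s-1}$. For a set $H$ of $d$
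helpers, the \emph{repair map} is
\begin{equation}\label{eq:repair}
\cE_H:\cQ_s\longrightarrow\cS_{s-1}^{\,H},\qquad
Q\longmapsto\bigl(Q(x_h;y_h,\cdot)\bigr)_{h\in H}.
\end{equation}
Both sides have dimension $t\alpha=d\beta$. The transpose of $\cE_H$ is the
multiplication map $(q_h)\mapsto\sum_hx_h\otimes y_hq_h$ into
$X\otimes\operatorname{Sym}^sY$, so $\det\cE_H$ is the determinant studied
in~\cite{dw,wml}.

\subsection{Reconstruction and exact repair}
A family of vectors in $Y$ is called MDS if any $m$ of them are
independent. For a set or tuple $I$ of nodes, $x_I$ and $y_I$ denote the
corresponding lists of vectors.

\begin{lemma}[Interpolation on subsets]\label{lem:interp}
Let $j\geq1$, and let $(y_h)_{h\in K}$ be MDS with $|K|=m+j-1$. A form
$S\in\cS_j$ is determined by its values $S(y_I)$ on the $j$-subsets
$I\subseteq K$.
\end{lemma}
\begin{proof}
Choose a nonzero linear form $\mu_I$ that vanishes on the $m-1$ vectors
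indexed by $K\setminus I$. It is nonzero on each $y_h$ with $h\in I$. Hence
the form $\prod_i\mu_I(u_i)$ is nonzero at $y_I$ and zero at every other
$j$-subset. The evaluation map is therefore surjective, and its source and
target both have dimension $\binom{m+j-1}{j}$.
\end{proof}

\begin{proposition}[Code criterion]\label{prop:code}
The construction is an MSR code with parameters \eqref{eq:params} under the
following conditions:
\begin{itemize}
\item[(X)] any $t$ of the $x_h$ are independent;
\item[(Y)] the $y_h$ form an MDS family;
\item[(R)] $\cE_H$ is invertible for every $d$-set $H$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $K$ be a set of $k=m+t-1$ nodes and let $T$ be a $t$-subset of $K$.
Each node $h\in T$ can compute $B(x_h;y_T)$. By (X), these values determine
the linear form $B(\cdot\,;y_T)$. Lemma~\ref{lem:interp} then determines
$B$. For repair, put $Q_f=B(\cdot\,;y_f,\cdot)\in\cQ_s$. The helpers send
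$\cE_HQ_f$, which determines $Q_f$ by (R). The lost content is
$Q_f(x_f;\cdot)$.
\end{proof}

We will use one consequence of symmetry. If $Q\in\ker\cE_H$ and $I$ is an
$s$-subset of $H$, then
\begin{equation}\label{eq:kernel}
Q(x_h;y_I)=0\qquad\text{for all }h\in I.
\end{equation}

\section{The Determinant for Fixed MDS Nodes}\label{sec:fixed}
\begin{theorem}[Fixed-MDS nonvanishing]\label{thm:fixed}
Let $t,r\geq2$, let $F$ be any field, and let $(y_h)_{h\in H}$ be any MDS
family of $d=tr$ vectors in $F^m$. Then $\det\cE_H$ is a nonzero polynomial
in the coordinates of the $x_h$.
\end{theorem}

Index the standard basis $e_0,\ldots,e_s$ of $X$ modulo $t$. Split $H$ into
groups $G_0,\ldots,G_s$ of size $r$, and write $g(h)$ for the group of $h$.
Let $F'$ be the field obtained from $F$ by adjoining independent
indeterminates $\lambda_{h,j}$. With a further indeterminate $\eps$, set
\begin{equation}\label{eq:deform}
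x_h=\sum_{j=0}^{s}\lambda_{h,j}\,\eps^{j}e_{g(h)+j}\ \in F'[\eps]^t.
\end{equation}
Think of $h$ as a car that enters a one-way circle of $t$ parking places at
place $g(h)$. A set of $t-1$ cars leaves exactly one place empty, as in
Pollak's count of parking functions~\cite{riordan}. If no car enters at
$p+1$, the empty place cannot be $p$. The next lemma is the linear-algebra
version of this observation.

\begin{lemma}[Parking lemma]\label{lem:parking}
Let $p\in\mathbb Z/t\mathbb Z$, and let $I$ be an $s$-subset of
$H\setminus G_{p+1}$. The $F'(\eps)$-span of $x_I$ contains a vector in
$e_p+\eps F'[\eps]^t$.
\end{lemma}
\begin{proof}
By cyclic symmetry we may take $p=s$. Then $1\leq g(h)\leq s$ for $h\in I$,
and
\begin{equation}\label{eq:staircase}
\eps^{g(h)}x_h\equiv\sum_{i=g(h)}^{s}\lambda_{h,i-g(h)}\,\eps^ie_i
\pmod{\eps^{s+1}}.
\end{equation}
Let $N_i$ count the $h\in I$ with $g(h)\geq i$. Let $j\in\{1,\ldots,s\}$ be
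the largest index with $N_j\geq s-j+1$. It exists because $N_1=s$. Choose
distinct $h_j,\ldots,h_s\in I$ with
$j\leq g(h_j)\leq\cdots\leq g(h_s)$.

We claim that $g(h_i)\leq i$ for every $i$. This is clear for $i=s$. For
$i<s$, the opposite inequality would give $N_{i+1}\geq s-i+1$, contrary to
the maximality of $j$.

By \eqref{eq:staircase}, the vectors $\eps^{g(h_i)}x_{h_i}$ are, modulo
$\eps^{s+1}$, combinations of $\eps^je_j,\ldots,\eps^se_s$ over $F'$. In
the square matrix of coefficients, the nonzero entries are distinct
indeterminates, and by the claim no diagonal entry is zero. This matrix is
therefore invertible over $F'$. Some $F'$-linear combination of the vectors
is thus congruent to $\eps^se_s$ modulo $\eps^{s+1}$. Divide it by
$\eps^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
It suffices to show that $\cE_H$ is injective over $F'(\eps)$ at the point
\eqref{eq:deform}. Suppose that $Q\neq0$ lies in its kernel. Scale $Q$ so
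that its coefficients lie in $F'[\eps]$ and its reduction $\overline Q$
modulo $\eps$ is nonzero.

Fix $p$ and put $K=H\setminus G_{p+1}$. For an $s$-subset $I$ of $K$, the
linear form $Q(\cdot\,;y_I)$ vanishes on the span of $x_I$, by
\eqref{eq:kernel}. Evaluate it at the vector given by
Lemma~\ref{lem:parking} and reduce modulo $\eps$. Since the $y_h$ do not
involve $\eps$, we get $\overline Q(e_p;y_I)=0$. Now $|K|=sr=m+s-1$, so
Lemma~\ref{lem:interp} gives $\overline Q(e_p;\cdot)=0$. This holds for
every $p$, and hence $\overline Q=0$, a contradiction.
\end{proof}

The counting argument of~\cite{wml} now applies to all parameters.

\begin{corollary}[Prescribed second factors]\label{cor:prescribed}
Let $n\geq d+1$ and $q>\binom{n-1}{t-1}+\beta\binom{n-1}{d-1}$. Every MDS
family $y_1,\ldots,y_n\in\F_q^m$ can be completed by first factors over
$\F_q$ to an MSR code with parameters \eqref{eq:params}.
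\end{corollary}
\begin{proof}
Multiply the determinants $\det[x_T]$ for $|T|=t$ and $\det\cE_H$ for
$|H|=d$. The product is a nonzero polynomial. Each coordinate of $x_h$
enters $\det[x_T]$ with degree at most one and $\det\cE_H$ with degree at
most $\beta$, and only when $h$ belongs to the index set. The product
therefore has degree less than $q$ in each variable, so it is nonzero at
some point over $\F_q$. Apply Proposition~\ref{prop:code}.
\end{proof}

\section{The Determinant for Elliptic Nodes}\label{sec:elliptic}
To reach a linear field size, we need one configuration that satisfies (R)
for a reason common to all helper sets. For $t\geq3$ and Vandermonde second
factors, first factors on a rational normal curve always give a singular
repair map~\cite[Sec.~VII]{wml}. We use a curve of genus one instead.

\subsection{Node coordinates and the repair criterion}
Let $E$ be an elliptic curve over $F$, with origin $O$ and Weierstrass
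coordinates $\xi,\eta$. These have poles of orders $2$ and $3$ at $O$. Fix
a rational point $P\neq O$ and put
\[
\cL=\cO_E\bigl((t-1)(O)+(P)\bigr).
\]
A basis $\varphi_1,\ldots,\varphi_t$ of $\HH^0(E,\cL)$ consists of the
$t-1$ monomials $\xi^i\eta^j$ with $j\in\{0,1\}$ and $2i+3j\leq t-1$,
together with $(\eta-\eta(-P))/(\xi-\xi(P))$. Fix also a rational function
$\psi$ with pole divisor $t(O)$. To a point $z\notin\{O,P,-P\}$ we attach
\begin{equation}\label{eq:nodes}
x(z)=\bigl(\varphi_1(z),\ldots,\varphi_t(z)\bigr),\qquad
y(z)=\bigl(1,\psi(z),\ldots,\psi(z)^{m-1}\bigr).
\end{equation}

\begin{theorem}[Elliptic repair criterion]\label{thm:elliptic}
Let $z_h$, $h\in H$, be $d=tr$ points of $E(F)\setminus\{O,P,-P\}$ at which
the values $a_h=\psi(z_h)$ are distinct. Put $x_h=x(z_h)$ and $y_h=y(z_h)$,
and let $\sigma=\sum_{h\in H}z_h$ in the group $E(F)$. If
\begin{equation}\label{eq:criterion}
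j\sigma\neq sP\qquad\text{for }j=0,1,\ldots,s,
\end{equation}
then $\cE_H$ is invertible.
\end{theorem}

For the proof we may assume that $F$ is algebraically closed. We use the
following standard facts, all valid in every characteristic.
\begin{itemize}
\item A line bundle of degree $e>0$ on $E$ has $e$ independent sections. A
divisor of degree zero is principal exactly when its points sum to $O$.
Line bundles of degree zero are invariant under
translation~\cite[Chs.~II--III]{silverman}.
\item An ample line bundle on an abelian variety has no cohomology in
positive degree~\cite[Sec.~16]{mumford}.
\item Serre duality and cohomology and base change hold as
in~\cite[Ch.~III]{hartshorne}. The canonical bundle of $E^s$ is trivial.
\end{itemize}

On $E^s$, with coordinates $u_1,\ldots,u_s$, put
\[
\Delta=\sum_{i<j}\{u_i=u_j\},\qquad \cM=\cL^{\boxtimes s}(-\Delta).
\]
Let $Z=\sum_{h\in H}(z_h)$, and define a vector bundle $\cK$ on $E$ by
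\begin{equation}\label{eq:K}
0\longrightarrow\cK\longrightarrow\cO_E^{\,r}
\xrightarrow{\ \rho\ }\cO_Z\longrightarrow0,\qquad
\rho(g_0,\ldots,g_{r-1})=\Bigl(\sum_{l=0}^{r-1}a_h^{\,l}\,g_l(z_h)\Bigr)_{h\in H}.
\end{equation}
For coherent sheaves $\mathcal F_1,\ldots,\mathcal F_s$ on $E$, abbreviate
\[
\HH^j[\mathcal F_1,\ldots,\mathcal F_s]
=\HH^j\bigl(E^s,\cM\otimes(\mathcal F_1\boxtimes\cdots\boxtimes\mathcal F_s)\bigr).
\]
The external product over a field is exact in each argument. Hence a short
exact sequence in one slot gives a long exact sequence, which is natural in
the other slots.

\subsection{Two vanishing statements}
\begin{lemma}\label{lem:upper}
Suppose that each $\mathcal F_i$ is one of $\cK$, $\cO_E^r$, $\cO_Z$, and
that exactly $\kappa$ of them are $\cK$. Then
$\HH^j[\mathcal F_1,\ldots,\mathcal F_s]=0$ for $j>\kappa$.
\end{lemma}
\begin{proof}
We first show that $\cM$ is ample, by the classical
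Frobenius--Stickelberger computation. Let $\chi_1,\ldots,\chi_s$ be a basis
of sections of $\cN=\cO_E(s(O))$, and let $\Sigma:E^s\to E$ be the sum map.
The determinant $\det(\chi_j(u_i))$ is a section of $\cN^{\boxtimes s}$.
For general $u_2,\ldots,u_s$ it is a nonzero section of $\cN$ in the
variable $u_1$. It vanishes at $u_2,\ldots,u_s$, so its last zero is
$-(u_2+\cdots+u_s)$, and all $s$ zeros are simple. The same holds in each
variable. Every prime divisor of $E^s$ meets the general coordinate line in
some direction, so the divisor of this section is $\Delta+\Sigma^*(O)$.
Consequently
\[
\cM\cong(\cL\otimes\cN^{-1})^{\boxtimes s}\otimes\Sigma^*\cO_E((O)).
\]
The first factor is ample because $\deg(\cL\otimes\cN^{-1})=1$. The square
of the second is globally generated. Thus $\cM$ is ample.

Suppose next that no slot contains $\cO_Z$. Let $\pi:E^s\to E^\kappa$ be
the projection onto the slots that contain $\cK$. Then
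$\mathcal F_1\boxtimes\cdots\boxtimes\mathcal F_s=\pi^*\mathcal G$ for a
vector bundle $\mathcal G$. The fibers of $\pi$ are abelian varieties on
which $\cM$ is ample, so $R^i\pi_*\cM=0$ for $i>0$. By the projection
formula, the group in question is
$\HH^j(E^\kappa,\pi_*\cM\otimes\mathcal G)$. It vanishes for
$j>\kappa=\dim E^\kappa$.

The general case follows by induction on the number of slots that contain
$\cO_Z$. In such a slot, \eqref{eq:K} gives the exact sequence
\[
\HH^j[\ldots,\cO_E^r,\ldots]\longrightarrow\HH^j[\ldots,\cO_Z,\ldots]
\longrightarrow\HH^{j+1}[\ldots,\cK,\ldots],
\]
and both outer terms vanish for $j>\kappa$.
\end{proof}

\begin{lemma}\label{lem:top}
If \eqref{eq:criterion} holds, then $\HH^s[\cK,\ldots,\cK]=0$.
\end{lemma}
\begin{proof}
On $\mathbb P^1$, the sections $1,T,\ldots,T^{r-1}$ give an exact sequence
$0\to\cO(-1)^{r-1}\to\cO^r\to\cO(r-1)\to0$. Pulling it back along
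$\psi:E\to\mathbb P^1$ gives
\[
0\longrightarrow\cO_E(-t(O))^{r-1}\longrightarrow\cO_E^r
\longrightarrow\cO_E((d-t)(O))\longrightarrow0.
\]
The surjection here is $(g_l)\mapsto\sum_lg_l\psi^l$, and $\rho$ is this
map followed by evaluation on $Z$. Hence $\cK$ has a filtration whose
quotients are copies of the two line bundles
\[
\cO_E(-t(O))\qquad\text{and}\qquad\cO_E((d-t)(O)-Z).
\]
It is enough to prove that $\HH^s[\cN_1,\ldots,\cN_s]=0$ whenever each
$\cN_i$ is one of these two.

Put $\mathcal P_i=(\cL\otimes\cN_i)^{-1}$. This line bundle has degree
zero. It corresponds to the point $-P$ in the first case and to $\sigma-P$
in the second. By Serre duality, $\HH^s[\cN_1,\ldots,\cN_s]$ is dual to the
space of sections of
\[
\mathcal P=(\mathcal P_1\boxtimes\cdots\boxtimes\mathcal P_s)(\Delta).
\]
For distinct points $v_1,\ldots,v_s\in E$, the curve
$u\mapsto(u+v_1,\ldots,u+v_s)$ does not meet $\Delta$. By translation
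invariance, the restriction of $\mathcal P$ to this curve is
$\mathcal P_1\otimes\cdots\otimes\mathcal P_s$. That bundle corresponds to
$j\sigma-sP$, where $j$ is the number of slots of the second kind. By
\eqref{eq:criterion} it is a nontrivial bundle of degree zero, so it has no
nonzero section. These curves cover $E^s\setminus\Delta$, and therefore
$\mathcal P$ has no nonzero section.
\end{proof}

\subsection{Spanning the helper grid}
The space $V=\HH^0[\cO_Z,\ldots,\cO_Z]$ is the direct sum of the fibers of
$\cM$ at the $d^s$ points $z_I$, where $I$ runs over all $s$-tuples from
$H$. Let $W_i\subseteq V$ be the image under $\rho$ of
$\HH^0[\cO_Z,\ldots,\cO_E^r,\ldots,\cO_Z]$, with $\cO_E^r$ in slot $i$.

\begin{lemma}\label{lem:span}
If \eqref{eq:criterion} holds, then $V=W_1+\cdots+W_s$.
\end{lemma}
\begin{proof}
Write $\mathcal F^{(i)}$ for $i$ consecutive slots equal to $\mathcal F$.
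Put $V_i=\HH^i[\cK^{(i)},\cO_Z^{(s-i)}]$. Then $V_0=V$, and $V_s=0$ by
Lemma~\ref{lem:top}. Let $\partial_i:V_{i-1}\to V_i$ be the connecting map
of \eqref{eq:K} in slot $i$. Its kernel is the image under $\rho$ of
\[
U_i=\HH^{i-1}[\cK^{(i-1)},\cO_E^r,\cO_Z^{(s-i)}].
\]
The connecting maps in slots $1,\ldots,i-1$ compose to a map
\[
\HH^0[\cO_Z^{(i-1)},\cO_E^r,\cO_Z^{(s-i)}]\longrightarrow U_i.
\]
Each of them is surjective. Indeed, the term that follows the $j$th one in
its long exact sequence is an $\HH^j$ with only $j-1$ slots equal to $\cK$,
and this vanishes by Lemma~\ref{lem:upper}. By naturality, these maps
commute with $\rho$ in slot $i$. Hence
\[
\ker\partial_i=\partial_{i-1}\cdots\partial_1(W_i).
\]
If $\partial_i\cdots\partial_1v=0$, there is thus some $w\in W_i$ with
$\partial_{i-1}\cdots\partial_1(v-w)=0$. Induction on $i$ gives
$\ker(\partial_i\cdots\partial_1)\subseteq W_1+\cdots+W_i$. Take $i=s$.
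\end{proof}

\subsection{Proof of the criterion}
\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
Let $Q\in\ker\cE_H$. We turn $Q$ into a linear functional on $V$ that
vanishes on every $W_i$.

\emph{Step 1: scalar coordinates.}
Linear forms on $X$ correspond to sections of $\cL$ through $x(z)$. Since
$\cL$ has degree $s+1$, the sections that vanish at $s$ given points form a
line. Thus any $s$ of the $x_h$ are independent. For a tuple
$I=(h_1,\ldots,h_s)$ with distinct entries, \eqref{eq:kernel} now gives
\[
Q(x;y_I)=c_I\det[x_I,x]\qquad(x\in X)
\]
with a unique scalar $c_I$, which is alternating in $I$. Put
\[
\nu_h=\prod_{h'\in H\setminus\{h\}}(a_h-a_{h'})^{-1},\qquad
b_I=c_I\prod_{i<j}(a_{h_j}-a_{h_i})\prod_{i=1}^s\nu_{h_i}.
\]
Then $b_I$ is symmetric in $I$.

\emph{Step 2: relations along a line.}
Fix an $(s-1)$-tuple $J$ with distinct entries, a vector $x\in X$, and an
exponent $0\leq l<r$. The polynomial
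\[
R(T)=T^l\prod_{j\in J}(T-a_j)\cdot Q\bigl(x;y_J,(1,T,\ldots,T^{m-1})\bigr)
\]
has degree at most $(r-1)+(s-1)+(m-1)=d-2$. The sum
$\sum_{h\in H}\nu_hR(a_h)$ is the coefficient of $T^{d-1}$ in its Lagrange
expansion, so it is zero. After multiplication by a nonzero factor that
depends only on $J$, this says
\[
\sum_{h\notin J}b_{(J,h)}\,a_h^{\,l}\det[x_J,x_h,x]=0.
\]
As $x$ varies, $\det[x_J,\cdot\,,x]$ runs through all linear forms that
vanish on $x_J$. Therefore
\begin{equation}\label{eq:line}
\sum_{h\notin J}b_{(J,h)}\,a_h^{\,l}\,\varphi(z_h)=0\qquad
\text{for all }\varphi\in\HH^0\Bigl(E,\cL\bigl(-\textstyle\sum_{j\in J}(z_j)\bigr)\Bigr).
\end{equation}

\emph{Step 3: the functional.}
Regard $\cM$ as a sheaf of rational functions on $E^s$. If $I$ has distinct
entries, then $z_I$ lies outside the divisor that defines $\cM$, and
evaluation identifies the fiber at $z_I$ with $F$. Define $\Phi:V\to F$ to
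be multiplication by $b_I$ on these fibers, and zero on the fibers where
$I$ has a repeated entry.

The space $W_i$ is spanned by vectors supported on a single line, on which
the coordinates other than $u_i$ are fixed at some $z_J$. On that line such
a vector is $(a_h^{\,l}\varphi(z_h))_{h\in H}$, where $0\leq l<r$ and
$\varphi$ is a section of the restriction of $\cM$. If $J$ has a repeated
entry, $\Phi$ vanishes on the whole line. Otherwise the restriction of
$\cM$ is $\cL(-\sum_{j\in J}(z_j))$, and $\Phi$ vanishes on the vector by
\eqref{eq:line} and the symmetry of $b$.

Lemma~\ref{lem:span} now gives $\Phi=0$. Thus every $c_I$ is zero, and
$Q(\cdot\,;y_I)=0$ for every $s$-subset $I$ of $H$. The $y_h$ are MDS
because the $a_h$ are distinct, so Lemma~\ref{lem:interp} gives $Q=0$.
\end{proof}

\section{Node Selection Over Fields of Linear Size}\label{sec:fields}
The MDS property of an elliptic code is a subset-sum condition in the group
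of the curve (see, e.g.,~\cite{lwz}), and a familiar way to meet it is to
stay inside a subgroup. By Theorem~\ref{thm:elliptic}, the same device
controls repair.

\begin{lemma}[Subgroup construction]\label{lem:subgroup}
Let $\Gamma$ be a subgroup of $E(\F_q)$, and let $P\in E(\F_q)$ satisfy
$sP\notin\Gamma$. Let $\psi$ be defined over $\F_q$, and let
$z_1,\ldots,z_n\in\Gamma\setminus\{O\}$ have distinct values $\psi(z_h)$.
Then the coordinates \eqref{eq:nodes} satisfy (X), (Y), and (R).
\end{lemma}
\begin{proof}
Neither $P$ nor $-P$ lies in $\Gamma$, so the coordinates are defined. If
$t$ first factors were dependent, a nonzero section of $\cL$ would vanish
at the corresponding points. Their sum would then be $P\notin\Gamma$, which
is impossible. This proves (X). Condition (Y) holds for Vandermonde vectors
with distinct parameters. For every helper set, all multiples of $\sigma$
lie in $\Gamma$, whereas $sP$ does not. Hence \eqref{eq:criterion} holds,
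and (R) follows.
\end{proof}

\begin{proposition}[Selection]\label{prop:selection}
If $n\geq tr+1$ and $q\geq c_tn$, then data as in
Lemma~\ref{lem:subgroup} exist and can be found deterministically in time
$q^{O(1)}$.
\end{proposition}
\begin{proof}
\emph{The curve.}
For every integer $\tau$ prime to $q$ with $|\tau|\leq2\sqrt q$, there is
an elliptic curve over $\F_q$ with $q+1-\tau$ rational
points~\cite[Thm.~4.1]{waterhouse}. A prime factor of $t$ does not divide
$s$, so $\ell\leq t<n$ and $\ell<\sqrt q$. Exactly two integers $\tau$ in
$(-2\ell,0]$ satisfy $\tau\equiv q+1\pmod\ell$, and they differ by $\ell$.
If the characteristic divided both, it would equal $\ell$, and then
$\tau\equiv1\pmod\ell$, a contradiction. So one of them is prime to $q$.

We obtain a curve whose number of points is at least $q+1$ and is divisible
by $\ell$. Choose a subgroup $\Gamma$ of index $\ell$ and a point
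$P\notin\Gamma$. Since $\ell$ is a prime that does not divide $s$, we have
$sP\notin\Gamma$. The set $\Gamma\setminus\{O\}$ has
$M\geq(q+1-\ell)/\ell$ elements.

\emph{The function.}
For $t=2$ take $\psi=\xi$. It is at most two-to-one, and $q\geq4n$ gives
$M\geq2n$. For $t=3$ consider $\psi=\eta+u\xi$. For $t\geq4$ consider
$\psi=\xi^i\eta^j+u\xi+v\eta$, where $j\in\{0,1\}$ and $2i+3j=t$. All these
functions have pole divisor $t(O)$.

Choose $u,v\in\F_q$ uniformly at random. Two distinct affine points differ
in $\xi$ or in $\eta$, so they receive the same value with probability at
most $1/q$. For some choice, therefore, at most $M+M^2/q$ ordered pairs of
points of $\Gamma\setminus\{O\}$ have equal values. By the Cauchy--Schwarz
inequality, this $\psi$ takes at least
\[
\frac{M^2}{M+M^2/q}=\frac{1}{1/M+1/q}
\]
distinct values there. From $q\geq(\ell+1)n$ we get
$M>(\ell+1)(n-1)/\ell$ and $q>(\ell+1)(n-1)$. Hence $1/M+1/q<1/(n-1)$, and
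$\psi$ takes at least $n$ values. Choose $n$ points with distinct values.

\emph{Cost.}
There are at most $q^5$ Weierstrass equations and $q^2$ candidate
functions, and each group has $O(q)$ elements. Direct enumeration thus
takes time $q^{O(1)}$.
\end{proof}

At the cost of a constant factor in $q$, one can avoid searching for the
curve and the function.

\begin{example}[Binary fields, $t=4$]
Let $q$ be a power of two and let $E$ be $\eta^2+\xi\eta=\xi^3+1$. Its only
point of order two is $(0,1)$, so $\Gamma=2E(\F_q)$ has index two. Fix
$P=(\xi_P,\eta_P)\notin\Gamma$ and take $\psi=\xi^2$. For points
$(\xi,\eta)\in\Gamma\setminus\{O\}$ with distinct $\xi$, the coordinates
\[
x=\Bigl(1,\ \xi,\ \eta,\ \frac{\eta+\eta_P+\xi_P}{\xi+\xi_P}\Bigr),\qquad
y=\bigl(1,\xi^2,\xi^4,\ldots,\xi^{2(m-1)}\bigr)
\]
give an MSR code for every $r\geq2$ with $4r<n$. By Hasse's bound, at least
$(q-1-2\sqrt q)/4$ such points are available.
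\end{example}

\section{A Clifford-Algebra Code for $d=k+1$}\label{sec:clifford}
Determinant codes~\cite{determinant} and moulin codes~\cite{moulin} repair
a node by means of a homotopy identity on an exterior algebra. We use an
identity of the same kind. The new point is that the node vectors lie on a
quadric. This allows the spin representation~\cite{chevalley}, built from
only $d/2$ generators, to replace the exterior algebra on about $d$
generators.

\subsection{The operators}
Let $t\geq3$, $d=2t$, and $k=d-1$. Write the exterior algebra of $F^t$ as
$\Lambda^+\oplus\Lambda^-$, according to the parity of the degree. In this
section $\alpha=2^{t-1}$, the dimension of each summand. For $0\leq i<t$,
let $\epsilon_i$ be exterior multiplication by the $i$th basis vector, and
let $\iota_i$ be contraction with the $i$th dual basis vector. These
operators exchange $\Lambda^+$ and $\Lambda^-$. In every characteristic
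they satisfy
\begin{equation}\label{eq:car}
\Bigl(\sum_i\lambda_i\epsilon_i+\sum_i\mu_i\iota_i\Bigr)^2=\sum_i\lambda_i\mu_i
\qquad(\lambda_i,\mu_i\in F).
\end{equation}
In particular $\epsilon_i\iota_i+\iota_i\epsilon_i=1$, and all other pairs
anticommute.

Let $F=\F_{q_0^e}$ with $q_0>n$ and $e\geq3$, and let $\theta$ generate $F$
over $F_0=\F_{q_0}$. Put $\omega_0=-1-\theta$ and $\omega_1=\theta$. Choose
nonzero $\omega_2,\ldots,\omega_{t-1}\in F_0$ with sum $1$. This is
possible because every nonzero element of $F_0$ is a sum of two nonzero
elements. All $\omega_i$ are then nonzero, and their sum is zero. Define
\[
\gamma_i=\epsilon_i,\quad\gamma_{d-1-i}=\omega_i^{-1}\iota_i\quad(0\leq i<t),\qquad
w(a)=\sum_{i=0}^{t-1}\bigl(a^i\iota_i+\omega_ia^{d-1-i}\epsilon_i\bigr).
\]
By \eqref{eq:car},
\begin{equation}\label{eq:homotopy}
w(a)^2=a^{d-1}\sum_i\omega_i=0,\qquad
w(a)\gamma_j+\gamma_jw(a)=a^j\quad(0\leq j<d).
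\end{equation}
Choose distinct nonzero $a_1,\ldots,a_n\in F_0$. For a $k$-set $K$ of
nodes, put
\[
p_K(T)=\prod_{h\in K}(T-a_h)=\sum_{j=0}^{d-1}p_jT^j,\qquad
\gamma_K=\sum_{j=0}^{d-1}p_j\gamma_j.
\]

\begin{lemma}\label{lem:clifford}
Each $\gamma_K$ is invertible. For each node $f$, the map
$w(a_f):\Lambda^+\to\Lambda^-$ has rank $\alpha/2$.
\end{lemma}
\begin{proof}
By \eqref{eq:car}, $\gamma_K^2$ is the scalar
$\sum_{i<t}\omega_i^{-1}p_ip_{d-1-i}$. Since $p_{d-1}=1$, multiplying this
scalar by $\theta(1+\theta)$ gives
\[
-p_0\theta+p_1p_{d-2}(1+\theta)+C\theta(1+\theta)
\]
for some $C\in F_0$. This is the value at $\theta$ of a polynomial over
$F_0$ of degree at most two. The polynomial is nonzero, since its value at
$-1$ is $p_0\neq0$. As $\theta$ has degree at least three, we conclude that
$\gamma_K^2\neq0$.

Let $\rho^\pm$ be the rank of $w=w(a_f)$ on $\Lambda^\pm$. The relations
$w^2=0$ and $w\gamma_0+\gamma_0w=1$ give $\ker w=\operatorname{im}w$, so
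$\rho^++\rho^-=\alpha$. Choose $K$ containing $f$. By \eqref{eq:homotopy},
$w\gamma_K+\gamma_Kw=p_K(a_f)=0$. Since $\gamma_K$ is invertible and
exchanges $\Lambda^+$ and $\Lambda^-$, it follows that $\rho^+=\rho^-$.
\end{proof}

\subsection{Reconstruction and repair}
\begin{proof}[Proof of Theorem~\ref{thm:clifford}]
First let $k=2t-1\geq5$. The file space is
\[
\mathcal C=\Bigl\{B(T)=\sum_{j=0}^{d-1}B_jT^j\ :\ B_j\in\Lambda^+,\ \
\sum_{j=0}^{d-1}\gamma_jB_j=0\Bigr\},
\]
and node $h$ stores $B(a_h)\in\Lambda^+$. The parity check takes values in
$\Lambda^-$, so $\dim\mathcal C\geq(d-1)\alpha=k\alpha$.

Suppose that $B\in\mathcal C$ vanishes on a $k$-set $K$. Since
$\deg B\leq k$, we have $B(T)=p_K(T)v$ for some $v\in\Lambda^+$. The parity
check reads $\gamma_Kv=0$, so $v=0$ by Lemma~\ref{lem:clifford}. Hence any
$k$ nodes determine $B$, and $\dim\mathcal C=k\alpha$.

To repair node $f$, helper $h$ sends $w(a_f)B(a_h)$. By
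Lemma~\ref{lem:clifford}, this takes $\alpha/2$ symbols. The messages are
values of the polynomial $w(a_f)B(T)$, which has degree less than $d$. Any
$d$ of them therefore determine all the vectors $w(a_f)B_j$. By
\eqref{eq:homotopy} and the parity check,
\[
B(a_f)=\sum_j\bigl(w(a_f)\gamma_j+\gamma_jw(a_f)\bigr)B_j
=\sum_j\gamma_j\bigl(w(a_f)B_j\bigr).
\]
This recovers the lost node, and $\alpha=2^{t-1}=2^{\lfloor k/2\rfloor}$.

For even $k\geq4$, shorten the $(n+1,k+1,k+2)$ code just constructed. It
exists because $q_0>n+1$, and it has $\alpha=2^{k/2}$.
\end{proof}

\section{Comparisons at Equal Parameters}\label{sec:comparison}
\emph{Field size.}
Condition (X) alone forces linear growth. Projecting from $t-2$ of the
first factors sends the other $n-t+2$ to distinct points of
$\mathbb P^1(\F_q)$. Hence $q\geq n-t+1>n/2$. Table~\ref{tab:numbers} lists
the bound of Theorem~\ref{thm:main} next to the threshold $D$
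of~\cite[Thm.~1]{wml}.

\begin{table}[t]
\centering\small
\caption{Sufficient field orders and subpacketization at equal $(n,k,d)$.
A dash marks parameters not covered by~\cite{wml}.}\label{tab:numbers}
\begin{tabular}{ccrrrr}
\toprule
$(n,k,d)$ & $(t,r)$ & $c_tn$ & $D$ in~\cite{wml} & $\alpha$ here & $\alpha$ in~\cite{lwhy}\\
\midrule
$(13,9,12)$ & $(3,4)$ & 52 & 150 & 28 & 64\\
$(20,9,12)$ & $(3,4)$ & 80 & 529245 & 28 & 256\\
$(57,43,56)$ & $(4,14)$ & 171 & 1790936 & 11480 & 38416\\
$(61,49,60)$ & $(5,12)$ & 244 & -- & 194580 & 248832\\
$(40,16,18)$ & $(6,3)$ & 120 & -- & 3003 & 59049\\
\bottomrule
\end{tabular}
\end{table}

\emph{Subpacketization.}
For fixed $k,d$, our codes have smaller $\alpha$ than those
of~\cite{wlhy,lwhy,lts} once $n$ is large. At the shortest length $n=tr+1$
with $r\geq s$, the code of~\cite{lwhy} has $\alpha=r^{s+1}$. For $s\geq2$
we have $\binom{sr}{s}<r^ss^s/s!$, so Theorem~\ref{thm:main} improves on it
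whenever $r\geq s^s/s!$. This holds for all large $r$ at every limiting
rate $(t-1)/t$. When $r$ is small compared with $t$ and $n$ is close to
$d$, the code of~\cite{lwhy} remains smaller.

For $d=k+1$, Theorem~\ref{thm:clifford} improves on the value
$2^{\lceil n/3\rceil}$ of~\cite{wlhy} exactly when
$n>3\lfloor k/2\rfloor$. At $(n,k,d)=(20,9,10)$, for example, it gives
$\alpha=16$, against $70$ in~\cite{wml} and $128$ in~\cite{wlhy}. None of
our codes is claimed to have optimal access.

\section{Conclusion}\label{sec:conclusion}
The Duursma--Wang repair determinant is nonzero for all $t$ and $r$, in
every characteristic, and for any MDS family of second factors. With nodes
in a subgroup of an elliptic curve, the codes exist over every field of
order at least $c_tn$. For $d=k+1$, the Clifford code lowers the
length-independent subpacketization to $2^{\lfloor k/2\rfloor}$.

We have not determined the least subpacketization that is attainable at
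every length. For $k>r$, the logarithms of our upper bound and of the lower
bound of~\cite{ag} differ by a factor $O(\log r)$. We also have no analogue
of the Clifford code for $r\geq3$, and do not know whether
$\alpha=r^{\lceil(k-1)/r\rceil}$ is possible in general. Two smaller
questions concern the field: whether $c_t$ can be replaced by an absolute
constant, and whether the Clifford code exists over fields of linear size.

\end{document}
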